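\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\S{{\mathbf S}}

\begin{document}

\title{L-spaces among the cyclic branched coverings of two-bridge, alternating and positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 6$ we determine the two-bridge knots whose $n$-fold cyclic branched covering is an L-space: they are those whose even Conway parameters all have the same sign. This follows from an obstruction which applies to all alternating and all positive links. In particular, no nontrivial positive knot has an L-space cyclic branched covering of degree $n\ge 6$, and if an alternating knot has one, then all roots of its Alexander polynomial are real and positive. The bound $6$ is sharp.
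\end{abstract}

\section{Introduction}

An L-space is a rational homology sphere $Y$ with $\dim\widehat{HF}(Y;\Z_2)=|H_1(Y)|$. Among irreducible 3-manifolds, L-spaces are conjectured to be those whose fundamental group is not left-orderable \cite{BGW}. Much work has gone into deciding when the $n$-fold cyclic branched covering $\Sigma_n(K)$ of a knot $K\subset\S^3$ is an L-space. For two-bridge knots, Mulazzani and Vesnin \cite{MV} identified $\Sigma_n(K)$ with a generalized Takahashi manifold, and hence with the 2-fold branched covering of an explicit link. If the even Conway parameters of $K$ have the same sign, this link is alternating, so $\Sigma_n(K)$ is an L-space for all $n$ \cite{Pe,Te,IT}. Further L-spaces, with $n\le 5$, are found in \cite{Pe,Te,Ba}.

In the opposite direction, the closest earlier work is that of Boileau, Boyer and Gordon \cite{BBG}. For a nontrivial strongly quasipositive knot they show that $\Sigma_n(K)$ is not an L-space once $n$ exceeds a bound determined by the Alexander polynomial. Their result covers all $n\ge6$ when the polynomial is monic, but the bound becomes arbitrarily large already for two-bridge knots of genus one. For two-bridge knots of nonzero signature, $\pi_1(\Sigma_n(K))$ is left-orderable for large $n$ \cite{Hu,Go}; see also \cite{GL,Tu}. In all known examples, either every $\Sigma_n(K)$ is an L-space or none with $n\ge 6$ is \cite{Tu}. Issa and Turner \cite{IT} ask whether the first alternative forces the roots of the Alexander polynomial to be real and positive.

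In this paper we give a condition on a link diagram which prevents $\Sigma_n(K)$ from being an L-space for every $n\ge 6$ (Theorem \ref{main}). It holds for all nontrivial positive knots (Corollary \ref{positive}). It answers the question of Issa and Turner for all alternating knots, with a single $n\ge 6$ in place of all $n$ (Corollary \ref{roots}). For two-bridge knots it gives the complete list of L-space coverings of degree $n\ge 6$ (Theorem \ref{twobridge}), and so proves the above dichotomy for them (Corollary \ref{dichotomy}). We do not construct left orders or taut foliations.

The proof starts from a surgery presentation of $\Sigma_n(K)$ along a link in the 6-fold branched covering $N$ of the trefoil. As in Eliashberg and Thurston \cite{ET}, $[-1,1]\times N$ is symplectic with two weakly convex ends. We divide the link in two parts, each of which is Legendrian at one of the ends. Attaching handles at both ends gives a symplectic manifold in which $\Sigma_n(K)$ separates, and an obstruction of Ozsv\'ath and Szab\'o \cite{OS1} applies.

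\section{Surgery presentations of the coverings}

In this section we describe the links to be considered and give surgery presentations of their coverings.

Let $G$ be a connected plane bipartite graph, possibly with multiple edges, with a sign on each edge. Replace the vertices by discs, oriented according to their colour, and each edge by a half-twisted band whose crossing has the given sign. The {\it weight} of a cycle of $G$ is the sum of its signs. A cycle of weight $2\ell$ is an unknot on the resulting surface, with surface framing $-\ell$. If all signs are $+$ (resp.\ $-$) we speak of a {\it positive} (resp.\ {\it negative}) {\it special surface}.

An {\it alternative surface} $F$ is an iterated Murasugi sum of positive and negative special surfaces, called its {\it pieces}. Each sum is taken along a vertex disc, and no disc is used twice. Thus the pieces are arranged in a tree, and every cycle of the graph of $F$ lies in one piece. Let $F_+$ and $F_-$ be the unions of the positive and of the negative pieces.

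Suppose that, in a connected link diagram, the crossings in each complementary region of the Seifert circles have the same sign. Then the link bounds an alternative surface, with one piece for each region containing crossings \cite{Cr}. These are the alternative diagrams of Kauffman \cite{Ka}. They include all connected alternating diagrams and all connected positive diagrams.

\medskip

For a Seifert surface $S$, let $W(S)$ be $\S^3$ cut open along $S$, with its boundary identified with that of $S\times I$. A framed link in $S\times I$ {\it presents} $S$ if surgery along it gives $W(S)$, respecting this identification. Let $M(F)=\partial(F\times D^2)$ be the open book with page $F$ and trivial monodromy, its pages indexed by $t\in\R/\Z$. We use two facts.
\begin{itemize}
\item[(A)] If a link presents $F$, then $\Sigma_n(\partial F)$ is obtained from $M(F)$ by surgery along $n$ copies of it, placed in consecutive layers $F\times I$.
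\item[(B)] A Murasugi sum of $F'$ and $F''$ is presented by stacking presentations of $F'$ and $F''$ in two layers.
\end{itemize}
Fact (A) is the usual construction of the covering. For (B), replace the summing disc by its complement in the summing sphere. The new surface cuts $W(F)$ into $W(F')$ and $W(F'')$, each extended by a product \cite{Ga}. Consequently an alternative surface has a presentation with one layer for each piece. Any two given adjacent pieces can be put in consecutive layers, by forming their sum first.

\medskip

For standard contact topology we refer to \cite{Ge}. Let $\beta$ be a Liouville form on a compact oriented surface $S$. A framed link in $S\times I$ is {\it positive} if it is isotopic to a Legendrian link for $dt+\beta$, each framing being one less than the contact framing. It is {\it negative} if it is positive in $(-S)\times I$.

Any two Liouville forms on $S$ are homotopic, and a contact flow shrinks $S\times I$ into any neighbourhood of a level. So the definition does not depend on $\beta$, and the following hold.
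\begin{itemize}
\item[(C)] If $S$ is the ribbon of a Legendrian graph in a contact manifold, a positive link in $S\times I$ has a Legendrian realization as above in any product neighbourhood of $S$.
\item[(D)] Positivity is preserved by stacking, and by enlarging $S$ with discs and bands. A homologically nontrivial curve $v$ on a level, with framing $-1$ relative to the level, is positive. Legendrian surgery along it turns $S\times I$ into the mapping cylinder of the right-handed Dehn twist $\tau_v$, with a contact structure of the same type.
\end{itemize}
We also need two published results.
\begin{itemize}
\item[(E)] If all cycles of a signed graph $G$ have positive weight, then its surface is quasipositive \cite[Theorem B]{FLL}. A quasipositive surface is isotopic to the ribbon of a Legendrian graph in the standard contact $\S^3$ \cite{BI}.
\item[(F)] Take two disjoint copies of the same ribbon in a contact manifold, possibly disconnected. Remove their standard neighbourhoods and glue the boundaries by the reflection $t\mapsto -t$. This operation is realized by attaching a Weinstein $(k+1)$-handle for each $k$-handle of the ribbon \cite{Av}. For a spine which is a bouquet of circles, it is the connected sum at the two vertices, followed by Legendrian surgery along the connected sums of corresponding circles.
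\end{itemize}

Call a cycle of length $2\ell$ in a plane bipartite graph {\it good} if it contains $\ell-1$ disjoint edges such that no cycle of length greater than $2$ has all its vertices among their endpoints.

\begin{lemma} \label{presentation}
A positive (resp.\ negative) special surface $S$ is presented by a positive (resp.\ negative) link. If $S$ is positive and $v$ is a good cycle, then $S$ is presented by a link $v\cup\Lambda\cup\mu$ such that:
\begin{itemize}
\item[(i)] $v$ lies on a level and has framing $-1$;
\item[(ii)] $\Lambda$ is a positive link in the product obtained by surgery along $v$;
\item[(iii)] $\mu$ lies in a small ball around a point of $v$ and, when $\Lambda$ is erased, consists of parallel meridians of $v$ with framing $+1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (E), a positive special surface $S$ is a ribbon in $\S^3$. Apply (F) to this ribbon and to the middle level of $S\times I$. The result is $W(S)$, and it is obtained by Legendrian surgery in $(S\times I)\#\S^3=S\times I$. The negative case is the mirror image.

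Now let $v$ be good, with chosen edges $R_iB_i$, $1\le i\le\ell-1$. The edges of $G$ joining $R_i$ to $B_i$ divide the 2-sphere into regions, one of which, $U_i$, contains the rest of $v$. Split $R_i$ into two vertices, one keeping the edges which lie in $U_i$ and the other keeping the remaining edges. Join the two by a path of two negative edges, called a {\it neck}. This gives a plane bipartite graph $G'$, in which any cycle through the $i$-th neck passes through $B_i$.

Consider a cycle of $G'$ through $q\ge1$ necks. Contracting all necks turns it into a closed walk through the $2q$ corresponding vertices $R_i,B_i$, so it has at least $2q$ positive edges. If it had exactly $2q$, the walk would be a cycle on these vertices, hence a pair of edges joining some $R_i$ to $B_i$. This is impossible, because two such edges are at the same end of the neck. So all cycles of $G'$ have positive weight, and its surface $S'$ is a ribbon by (E).

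The surface $S'$ is $S$ with a full twist inserted at each neck. Therefore $W(S)$ is obtained from $W(S')$ by $(+1)$-surgery along the link $\mu$ of small circles around the necks. The curve $v$ runs once through each neck, so on $S'$ it is an unknot with framing $-1$.

Apply (F) to $S'$, using a bouquet which has $v$ as one of its circles. The copy of $v$ in $\S^3$ is the standard Legendrian unknot \cite{EF}, and connected sum with it changes nothing. We obtain a Legendrian link $v\cup\Lambda$ presenting $S'$, with $v$ on a level. With (D), this gives (i) and (ii). Finally, $\mu$ lies in the punctured $\S^3$ summand, which is a ball around a point of $v$, and consists there of parallel meridians of $v$.
\end{proof}

A {\it theta} is a union of three internally disjoint paths joining two vertices. It is {\it odd} if these vertices have different colours. In a special surface, a neighbourhood of an odd theta is a punctured torus, while that of any other theta is planar. Note that a cycle, together with one more edge having both ends on it, is an odd theta.

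\begin{lemma} \label{cases}
If $F_+$ is not planar, then one of the following holds:
\begin{itemize}
\item[(a)] a positive piece contains an odd theta whose three cycles are good;
\item[(b)] two adjacent positive pieces contain good cycles which cross at their common vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a positive piece contains an odd theta. Choose one with the fewest vertices, with paths $P_1,P_2,P_3$ from $p$ to $q$. On the cycle $P_1\cup P_2$ choose the edges in even position along $P_1$ and $P_2$. Their number is the required one, and their endpoints are the interior vertices of $P_1$ and $P_2$.

By minimality, no edge joins non-consecutive vertices of the same path, except possibly $p$ and $q$. The edges joining the interiors of $P_1$ and $P_2$ lie in one face of the theta, so they do not cross. If two of them had different pairs of ends, they would form an odd theta with an arc of $P_1\cup P_2$ missing $p$, against minimality. Hence, up to multiple edges, the interior vertices span a forest, and $P_1\cup P_2$ is good. By symmetry (a) holds.

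Suppose now that no positive piece contains an odd theta. Then no cycle of $F_+$ has a chord, so all these cycles are good. Since $F_+$ is not planar, two of them, $c$ and $c'$, have nonzero intersection number. Assume that they lie in the same piece. By planarity they share at least two vertices. Closing up each arc of $c'\setminus c$ by an arc of $c$, we write $c'$ as a sum of cycles and a multiple of $c$. One of these cycles has nonzero intersection number with $c$, and so forms an odd theta with it, a contradiction. Hence $c$ and $c'$ lie in adjacent pieces, and (b) holds.
\end{proof}

\section{Contact structures on the 6-fold covering of the trefoil}

In this section we build an explicit model of the manifold $N$, together with two contact structures of opposite signs.

Let $\zeta=e^{\pi i/3}$ and $T=\C/\Z[\zeta]$. We write points as $x+iy$, so that $y$ is defined modulo $h=\sqrt3/2$, and use polar coordinates $(r,\vartheta)$ near $0$. Let $E$ be the punctured torus obtained by replacing $0$ with its circle of directions. The units of $\Z[\zeta]$ give, up to sign, three simple closed curves on $E$. Let $\delta_k\subset E$ be the arc given by the segment $[0,\zeta^{-k}]$. There are three such arcs, and they cut $E$ into two discs. The dual graph is a theta whose cycles are the three unit curves.

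Let $N$ be the circle bundle over $T$ obtained by gluing $(T\setminus0)\times\R/\Z$, with fibre coordinate $t$, to $D^2\times\R/\Z$, with fibre coordinate $z$, by
$$t=z+\vartheta/2\pi .$$
We orient $N$ by $dt\wedge dx\wedge dy$. The function $t$ defines an open book with page $E$, whose binding $B$ is the fibre over $0$.

We identify $E$ with the page $t=k/6$ by multiplication by $\zeta^k$. These six identifications agree on $\partial E$. The part of $N$ between two consecutive such pages is the mapping cylinder of a map which is multiplication by $\zeta^{-1}$ away from $\partial E$, and whose sixth power is the right-handed boundary twist. These properties determine a mapping class. For any unit $v$, the product $\tau_{\zeta v}\tau_v$ has both of them: it sends $v$ to $\zeta^{-1}v$ and $\zeta v$ to $v$, and it satisfies the chain relation. So we have:

\begin{lemma} \label{twelve}
Choose units $v_0,\dots,v_5$. For each $k$, place $v_k$ and then $\zeta v_k$ on two pages of $M(E)$ with $k/6<t<(k+1)/6$. Surgery along these twelve curves, with framing $-1$ relative to the pages, gives the open book $N$. On the page $t=k/6$, the arc $\delta_k$ becomes $\{y=0\}$.
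\end{lemma}

Let $\varphi(y)$ be an odd function with $\varphi'>0$ and $\varphi(y+h)=\varphi(y)+2\pi$, such that $\tan\varphi=y$ for $|y|\le\varepsilon$, where $\varepsilon$ is small. Let $g(r)$ and $\chi(r)$ be cut-off functions equal to $1$ near $0$ and supported in $r<\varepsilon$. Put
$$\psi=dt-\frac{g}{2\pi}\,d\vartheta-\frac C2\,d(\chi xy),\qquad
\alpha_-=-\cos\varphi\;\psi-C\sin\varphi\;dx .$$
The form $\psi$ is a connection form on $N$, and $d\psi=\kappa\,dx\wedge dy$, where $\kappa$ depends only on $g$ and has integral $1$. We compute
$$\alpha_-\wedge d\alpha_-=(\kappa\cos^2\varphi-C\varphi')\;\psi\wedge dx\wedge dy .$$
Fix $C$ so large that the coefficient is negative. Then $\xi_-=\ker\alpha_-$ is a positive contact structure on $-N$, of the circle-invariant type studied by Lutz \cite{Lu}.

On a page we have
$$\psi(\partial_x)=y\Big(\frac{g}{2\pi r^2}-\frac C2(\chi+x\chi_x)\Big).$$
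Rescaling $\chi$ so that its support is small enough, we therefore get
\begin{equation} \label{transverse}
\alpha_-(\partial_x)\ne0\quad\hbox{on each page, wherever } y\not\equiv0,\,h/2 .
\end{equation}
Near $B$ we have
$$\alpha_-/\cos\varphi=-dz+\tfrac C2r^2d\vartheta=-(1+\pi Cr^2)\,dz+\pi Cr^2\,dt .$$
So $\xi_-$ has there the standard form $\ker(dz'+R^2dt)$ of an open book near its binding, with $z'=-z$ and $R$ a function of $r$.

Let $\alpha_+$ be a connection form whose curvature is a positive multiple of $dx\wedge dy$. It is a positive contact form. Its Reeb field generates the circle action, so it is positively transverse to the pages and positively tangent to $B$. Hence $\ker\alpha_+$ is supported by the open book. By \cite{Gi} it is isotopic to the Thurston--Winkelnkemper structure, which we denote by $\xi_+$.

\begin{lemma} \label{filling}
The manifold $[-1,1]\times N$ is a weak symplectic filling of $(N,\xi_+)\sqcup(-N,\xi_-)$.
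\end{lemma}

\begin{proof}
The form $\psi\wedge dx+ds\wedge dy$, where $s\in[-1,1]$, is symplectic and induces the product orientation. It is nondegenerate on every plane field of $\{\pm1\}\times N$ close to $\ker dy$. Since $dy\wedge d\alpha_\pm=0$, the forms $\alpha_\pm+c\,dy$ are contact for all $c\ge0$. By Gray's theorem, both $\xi_+$ and $\xi_-$ are isotopic to plane fields arbitrarily close to $\ker dy$.
\end{proof}

Let $E'$ be obtained from $E$ by attaching thin bands, away from the ends of the arcs $\delta_k$. Let $N(E')$ be the result of the twelve surgeries in $M(E')$. It is an open book with page $E'$. It is obtained from $N$ by attaching a 4-dimensional 1-handle, band${}\times D^2$, at two points of $B$ for each band.

Since $\xi_+$ and $\xi_-$ are standard near $B$, for either of them we can use Weinstein's model for these handles. It has Liouville form $2p\,dq+q\,dp+R^2dt$, and is invariant under rotation in $t$. The core $\{p=0\}$ of the band on each page is Legendrian. Along it the contact plane is tangent to the page only at $q=0$, where it is cooriented by $dt$. We keep the names $\xi_\pm$ for the resulting contact structures on $\pm N(E')$. The structure $\xi_+$ is supported by the open book, so its pages are ribbons. For $\xi_-$ we have the following substitute.

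\begin{lemma} \label{legendrian}
In $(-N(E'),\xi_-)$ the following hold.
\begin{itemize}
\item[(i)] The page $t=k/6$, cut along $\delta_k$, is isotopic to the ribbon of a Legendrian graph.
\item[(ii)] On any page, each unit curve is isotopic to a Legendrian knot with contact framing $-1$ relative to the page.
\end{itemize}
The isotopies take place in arbitrarily thin layers around the pages.
\end{lemma}

\begin{proof}
(i) The surface $E$ cut along $\delta_k$ is the annulus $0<y<h$. Along its core $y=h/2$ we have $\alpha_-=dt$, so the core is Legendrian. Near $B$ the leaves of the characteristic foliation of the page are radial. By (\ref{transverse}), $y$ is strictly monotone along the leaf which starts at a foot of a band, until this leaf reaches the core, near which it is vertical.

The core of the annulus, these leaves and the cores of the bands form a Legendrian spine of $E'$ cut along $\delta_k$. Wherever $\xi_-$ is tangent to the page along this spine, it is cooriented by $dt$. Therefore a neighbourhood of the spine in the page can be turned about the spine until it is tangent to $\xi_-$ along it. This is the required ribbon.

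(ii) For $r\ge\varepsilon$ we have $\xi_-=\ker(\cos\varphi\,dt+C\sin\varphi\,dx)$. Let $\sigma(y)$ increase from $0$ to $1/2$, with $\sigma'$ supported near $h/2$ and symmetric about $h/2$. The closed curves
$$x=\tfrac12\pm\sigma(y),\qquad 0\le y\le h,$$
represent $\zeta$ and $\zeta^2$. Lift them by $dt=-C\tan\varphi\,dx$ on the support of $\sigma'$ and by $dt=0$ elsewhere. The lifts are Legendrian. They close up because $\tan\varphi$ is odd about $h/2$, and $t$ varies as little as we please along them. The contact plane makes one full turn relative to $\partial_t$, left-handed in $-N$, so the contact framing is $-1$. For the curve $1$, stabilize the Legendrian circle $y=h/2$ once.
\end{proof}

\section{Cyclic branched coverings of alternating and positive knots}

We will use the following form of the argument of \cite[Theorem 1.4]{OS1}.

\begin{lemma} \label{obstruction}
Let $X$ be a connected weak symplectic filling with two boundary components. A closed connected hypersurface $Y\subset X$ which separates them is not an L-space.
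\end{lemma}

\begin{proof}
By \cite{El,Et}, each boundary component can be closed by a symplectic cap, which may be chosen with $b_2^+\ge2$. The resulting closed symplectic manifold has an Ozsv\'ath--Szab\'o invariant equal to $\pm1$ \cite{OS2}. If $Y$ is a rational homology sphere, it is an admissible cut, and the invariant factors through $HF_{\rm red}(Y)$. So this group is nonzero, also with $\Z_2$ coefficients.
\end{proof}

\begin{theorem} \label{main}
Let the link $K$ bound an alternative surface $F$. If $F_+$ or $F_-$ is not planar, then $\Sigma_n(K)$ is not an L-space for any $n\ge6$.
\end{theorem}

\begin{proof}
Passing to the mirror image, we may assume that $F_+$ is not planar. We distinguish the cases (a) and (b) of Lemma \ref{cases}.

\smallskip
{\it Step 1: a punctured torus in $F$.} Take the theta of case (a), or the two cycles of case (b). Add trees to get a subgraph of the same homotopy type which contains all vertices of the graph of $F$. Its surface is a punctured torus, which we identify with $E$, preserving orientation, as follows.

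In case (a), the arcs $\delta_k$ are the cocores of three bands, one on each path of the theta. In case (b), put the two pieces in consecutive layers, and let $1$ be the cycle of the earlier piece and $\zeta$ that of the later one. Two of the arcs $\delta_k$ are cocores of bands of these cycles, and the third is a diagonal of their common disc. In both cases {\it no negative piece meets any $\delta_k$}. In case (b) this is because the common disc belongs to only two pieces.

The surface $F$ is obtained from $E$ by attaching the remaining bands. Let $E_+$ (resp.\ $E_-$) be $E$ with only the positive (resp.\ negative) ones attached. Every positive piece lies in $E_+$. Every negative piece lies in $E_-$ cut along $\delta_k$, for each $k$.

\smallskip
{\it Step 2: the surgery link.} By (A) and (B), $\Sigma_n(K)$ is obtained by surgery in $M(F)$ along $n$ consecutive presentations of $F$, each with one layer for every piece. We number them $0,\dots,n-1$. They need not be the same. In each layer we use the positive or negative link of Lemma \ref{presentation}, with the following exceptions for $k=0,\dots,5$. This is where $n\ge6$ is needed.

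In case (a), put $v_k=\zeta^{-k}$. In the $k$-th presentation, present the piece containing the theta by a link $v\cup\Lambda\cup\mu$ with $v=\zeta v_k$. Just before its layer insert two copies of $v_k$ on nearby pages, the first with framing $+1$ and the second with framing $-1$. These two surgeries cancel.

In case (b), put $v_k=1$. In the $k$-th presentation, present the two pieces by links $v\cup\Lambda\cup\mu$ with $v=1$ and $v=\zeta$ respectively.

Reparametrize $t$ so that the $(-1)$-framed curves $v_k$ and $\zeta v_k$, with their links $\Lambda$ and $\mu$, lie in the middle of the interval $(k/6,(k+1)/6)$. We can arrange that all the other layers, and the $(+1)$-framed copy of $v_k$, lie close to the six pages $t=k/6$, this copy being close to the page with the same index.

By Lemma \ref{twelve}, surgery along the twelve curves $v_k,\zeta v_k$ gives $N(F)$. Thus $\Sigma_n(K)$ is obtained from $N(F)$ by surgery along $L_+\cup L_-$, where:
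\begin{itemize}
\item $L_+$ consists of the links $\Lambda$ and of the links in the other layers of positive pieces;
\item $L_-$ consists of the links $\mu$, of the links in the layers of negative pieces and, in case (a), of the $(+1)$-framed copies of the $v_k$.
\end{itemize}
The link $L_\pm$ lies over $E_\pm$, so it can be regarded as a framed link in $N(E_\pm)$.

\smallskip
{\it Step 3: each half is Legendrian.} We claim that $L_\pm$ is isotopic in $\pm N(E_\pm)$ to a Legendrian link for $\xi_\pm$, with each framing one less than the contact framing.

The link $L_+$ is a union of positive links in disjoint layers, and the pages are ribbons for $\xi_+$. So the claim for $L_+$ follows from (C) and (D).

The part of $L_-$ near the page $t=k/6$ is a negative link over $E_-$ cut along $\delta_k$. This follows from Step 1 and, in case (a), from the fact that the curve $\zeta^{-k}$ misses $\delta_k$. For this part the claim follows from Lemma \ref{legendrian}(i) and (C).

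It remains to consider the links $\mu$. After $(-1)$-surgery along $v$, a meridian of $v$ is the longitude of the new solid torus with framing $+1$ relative to the page. The core of this solid torus is isotopic to a unit curve on a page. Since $\Lambda$ is absent, $\mu$ is a family of push-offs of this curve along the framing $+1$, each with framing $+2$. In $-N(E_-)$ these numbers become $-1$ and $-2$. By Lemma \ref{legendrian}(ii), $\mu$ is realized by Legendrian push-offs with the required framings. All these isotopies take place in disjoint layers, and the claim is proved.

\smallskip
{\it Step 4: the symplectic manifold.} Attach to $[-1,1]\times N$, along $\{\pm1\}\times N$, the 1-handles given by the bands of $E_\pm\setminus E$, and then 2-handles along $L_\pm$. Call the result $X$. By Step 3 all these are Weinstein handles, and attaching them preserves weak convexity \cite{EH,Ge}. So, by Lemma \ref{filling}, $X$ is a weak symplectic filling with two boundary components.

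The diffeomorphism type of $X$ depends only on the isotopy classes of $L_+$ and $L_-$ separately. We may therefore return both links to their original, disjoint positions. Choose disjoint compact 3-dimensional submanifolds $U_+,U_-\subset N$ such that the interior of $U_\pm$ contains the attaching balls of the 1-handles for $E_\pm$ and the part of $L_\pm$ outside these handles. Let $U'_\pm$ be the part of $\partial X$ which replaces $\{\pm1\}\times U_\pm$. By Step 2,
$$\Sigma_n(K)\cong \big(N\setminus(U_+\cup U_-)\big)\cup U'_+\cup U'_- .$$
Take a smooth function $f:N\to[-1,1]$ with $f^{-1}(\pm1)=U_\pm$. The graph of $f$ over $N\setminus(U_+\cup U_-)$, together with $U'_+$ and $U'_-$, is a copy of $\Sigma_n(K)$ in $X$. Pushed into the interior, it separates the two boundary components. Lemma \ref{obstruction} now gives the statement.
\end{proof}

For a positive diagram we have $F_+=F$. So we get:

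\begin{corollary} \label{positive}
If $K$ is a nontrivial positive knot, then $\Sigma_n(K)$ is not an L-space for any $n\ge6$.
\end{corollary}

\noindent{\bf Remark} The bound is sharp, since the coverings of the trefoil of degree at most $5$ are spherical, and hence L-spaces.

\begin{corollary} \label{roots}
Let $K$ be an alternating knot or, more generally, an alternative knot. If $\Sigma_n(K)$ is an L-space for some $n\ge6$, then all roots of the Alexander polynomial $\Delta_K$ are real and positive. In particular, all Tristram--Levine signatures of $K$ vanish.
\end{corollary}

\begin{proof}
Write a Seifert matrix $V$ of $F$ in blocks $V_{ij}$ indexed by the pieces. For adjacent pieces one of $V_{ij},V_{ji}$ vanishes, and for distinct non-adjacent pieces both do. By Theorem \ref{main}, the intersection form $J=V-V^T$ vanishes on $F_+$ and on $F_-$. Hence each $V_{ii}$ is symmetric, and $J$ only pairs pieces of opposite signs. The block $V_{ii}$ is negative definite for a positive piece and positive definite for a negative one, since a class $\sum m_ee$ has self-linking number $\mp\frac12\sum m_e^2$.

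Let $D$ be the block diagonal part of $V$, and put $w=\lambda^{1/2}-\lambda^{-1/2}$. Because the pieces form a tree, conjugation by a diagonal matrix of powers of $\lambda^{1/2}$ turns $\lambda^{1/2}V-\lambda^{-1/2}V^T$ into $wD+J$. Changing the sign of the rows of the positive pieces, we get, up to a unit,
$$\Delta_K(\lambda)=\det(wD'+J'),$$
with $D'$ positive definite and $J'$ symmetric. So $w$ is real at every root. Then $\lambda+\lambda^{-1}=w^2+2\ge2$, and $\lambda$ is real and positive.
\end{proof}

\section{L-space coverings of 2-bridge knots}

In this section we show that the converse of Theorem \ref{main} holds for the plumbed Seifert surfaces of two-bridge knots. Such a knot has nonzero even Conway parameters $[2b_1,\dots,2b_{2m}]$, corresponding to the fraction $2b_1+1/(2b_2+\cdots+1/2b_{2m})$.

\begin{theorem} \label{twobridge}
Let $K$ be the two-bridge knot with Conway parameters $[2b_1,\dots,2b_{2m}]$, and let $n\ge6$. Then $\Sigma_n(K)$ is an L-space if and only if all the $b_j$ have the same sign.
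\end{theorem}

\begin{proof}
Sufficiency is known, for all $n$. If the signs agree, then $\Sigma_n(K)$ is the 2-fold branched covering of a non-split alternating link \cite{MV,Te,IT}, and hence an L-space \cite{OS3}.

Up to mirror image, $K$ bounds a linear plumbing of unknotted annuli $A_1,\dots,A_{2m}$, where $A_j$ has $(-1)^jb_j$ full twists \cite{BZ}. The annulus $A_j$ is the positive or negative special surface of a cycle of length $2|b_j|$, and its plumbing squares can be placed in distinct vertex discs. So the plumbing is an alternative surface. If $b_jb_{j+1}<0$ for some $j$, then $A_j$ and $A_{j+1}$ are pieces of the same sign, and their union is a punctured torus. Thus Theorem \ref{main} applies.
\end{proof}

In the notation of \cite{MV}, the theorem concerns the generalized periodic Takahashi manifolds $T_{n,m}(1/q_j;1/s_j)$ with $q_j,s_j\ne0$. For $n\ge6$, such a manifold is an L-space exactly when all the $q_j$ have one sign and all the $s_j$ have the other.

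\begin{corollary} \label{dichotomy}
For a two-bridge knot, either all cyclic branched coverings are L-spaces, or none of degree at least $6$ is.
\end{corollary}

For $m=1$ the coverings of degree at most $5$ are always L-spaces, by work of Peters, Teragaito and Hori (see \cite{Pe,Te,Ba}). So the genus one case is now settled in every degree.

\begin{corollary}
If $K$ has Conway parameters $[2b_1,2b_2]$, then $\Sigma_n(K)$ is an L-space if and only if $b_1b_2>0$ or $n\le5$.
\end{corollary}

We end with three examples.

The knot $5_2$ has parameters $[4,-2]$, so its L-space coverings are exactly those of degree at most $5$. The bound of \cite{BBG} excludes only $n\ge9$. To our knowledge, the case $n=6$ had been checked by computer by R.~Lipshitz.

The knot $6_3$ has parameters $[2,-2,-2,2]$. It is not quasipositive, and its Alexander polynomial has no roots on the unit circle, so signatures give no information. By Theorem \ref{twobridge}, none of its coverings of degree at least $6$ is an L-space.

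The same conclusion holds for the knot with parameters $[10,-2,-2,10]$. Its Conway polynomial $25w^4-15w^2+1$ has only real roots (compare \cite{HM}). So the necessary condition of Corollary \ref{roots} is not sufficient.

\begin{thebibliography}{BGW}

\bibitem[Av]{Av} R. Avdek, {\it Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. {\bf 19} (2021); arXiv:1204.3145.

\bibitem[Ba]{Ba} I. Ba, {\it L-spaces, left-orderability and two-bridge knots}, J. Knot Theory Ramifications {\bf 28} (2019); arXiv:1801.02692.

\bibitem[BI]{BI} S. Baader and M. Ishikawa, {\it Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. {\bf 18} (2009), 285--305.

\bibitem[BBG]{BBG} M. Boileau, S. Boyer and C. McA. Gordon, {\it Branched covers of quasi-positive links and L-spaces}, J. Topol. {\bf 12} (2019), 536--576.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013), 1213--1245.

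\bibitem[BZ]{BZ} G. Burde and H. Zieschang, {\it Knots}, de Gruyter, 1985.

\bibitem[Cr]{Cr} P. R. Cromwell, {\it Homogeneous links}, J. London Math. Soc. {\bf 39} (1989), 535--552.

\bibitem[El]{El} Y. Eliashberg, {\it A few remarks about symplectic filling}, Geom. Topol. {\bf 8} (2004), 277--293.

\bibitem[EF]{EF} Y. Eliashberg and M. Fraser, {\it Topologically trivial Legendrian knots}, J. Symplectic Geom. {\bf 7} (2009), 77--127.

\bibitem[ET]{ET} Y. Eliashberg and W. Thurston, {\it Confoliations}, Amer. Math. Soc., 1998.

\bibitem[Et]{Et} J. Etnyre, {\it On symplectic fillings}, Algebr. Geom. Topol. {\bf 4} (2004), 73--80.

\bibitem[EH]{EH} J. Etnyre and K. Honda, {\it Tight contact structures with no symplectic fillings}, Invent. Math. {\bf 148} (2002), 609--626.

\bibitem[FLL]{FLL} P. Feller, L. Lewark and A. Lobb, {\it Almost positive links are strongly quasipositive}, Math. Ann. {\bf 385} (2023); arXiv:1809.06692.

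\bibitem[Ga]{Ga} D. Gabai, {\it The Murasugi sum is a natural geometric operation}, Contemp. Math. {\bf 20} (1983), 131--143.

\bibitem[Ge]{Ge} H. Geiges, {\it An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi]{Gi} E. Giroux, {\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing 2002, vol. II, 405--414.

\bibitem[Go]{Go} C. McA. Gordon, {\it Riley's conjecture on $SL(2,\R)$ representations of 2-bridge knots}, J. Knot Theory Ramifications {\bf 26} (2017), 1740003.

\bibitem[GL]{GL} C. McA. Gordon and T. Lidman, {\it Taut foliations, left-orderability, and cyclic branched covers}, Acta Math. Vietnam. {\bf 39} (2014), 599--635.

\bibitem[HM]{HM} M. Hirasawa and K. Murasugi, {\it Various stabilities of the Alexander polynomials of knots and links}, preprint, 2013.

\bibitem[Hu]{Hu} Y. Hu, {\it Left-orderability and cyclic branched coverings}, Algebr. Geom. Topol. {\bf 15} (2015), 399--413.

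\bibitem[IT]{IT} A. Issa and H. Turner, {\it Links all of whose cyclic branched covers are L-spaces}, arXiv:2008.06127.

\bibitem[Ka]{Ka} L. H. Kauffman, {\it Formal knot theory}, Princeton Univ. Press, 1983.

\bibitem[Lu]{Lu} R. Lutz, {\it Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier {\bf 27} (1977), 1--15.

\bibitem[MV]{MV} M. Mulazzani and A. Vesnin, {\it Generalized Takahashi manifolds}, Osaka J. Math. {\bf 39} (2002); arXiv:math/0106137.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic disks and genus bounds}, Geom. Topol. {\bf 8} (2004), 311--334.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. {\bf 121} (2004), 1--34.

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

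\bibitem[Pe]{Pe} T. Peters, {\it On L-spaces and non left-orderable 3-manifold groups}, preprint, 2009.

\bibitem[Te]{Te} M. Teragaito, {\it Fourfold cyclic branched covers of genus one two-bridge knots are L-spaces}, Bol. Soc. Mat. Mex. {\bf 20} (2014), 391--403.

\bibitem[Tu]{Tu} H. Turner, {\it Left-orderability, branched covers and double twist knots}, arXiv:2002.10611.

\end{thebibliography}

\end{document}
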